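\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tsp}{t_{\mathrm{sp}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

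\title{Sharp Thresholds for Spectral Algorithms with Several Matrices in Community Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spectral algorithm for community recovery encodes a graph by one or more matrices and reads the communities off their leading eigenvectors. Dhara, Gaudio, Mossel and Sandon showed that two matrices reach the information theoretic threshold for exact recovery in the censored stochastic block model, provided that a parameter matrix has distinct nonzero eigenvalues.

We determine the exact recovery threshold of the outlier eigenvectors of any family of encodings, in the block model with $k$ communities and $L$ edge labels, with no assumption on eigenvalues. It is attained by single-linkage clustering, which is given no model parameters. In particular, the two-matrix theorem holds without distinctness. It does not extend to all parameters: in an explicit model with three communities, no linear rounding of any fixed number of extreme eigenvectors of two matrices is optimal. Finally, for almost all parameters the number of matrices needed for optimality lies between $\min\{L,k\}$ and $\min\{L,\binom{k+1}{2}-1\}$, and each value in this range occurs on an open set. The conjecture that $L$ matrices are almost always necessary therefore holds if and only if $L\le k$.
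\end{abstract}

\maketitle

\section{Introduction}
Spectral algorithms partition a graph in two steps. They represent the graph by a matrix, and they cluster the vertices using a few of its eigenvectors. We consider algorithms that stop there, with no clean-up stage that returns to the graph. Abbe, Fan, Wang and Zhong~\cite{AFWZ} proved that such an algorithm recovers two symmetric communities exactly, down to the information theoretic threshold.

In the \emph{Censored Stochastic Block Model (CSBM)} a pair of vertices is present, absent or censored, and one has to choose how to encode these statuses. Dhara, Gaudio, Mossel and Sandon showed that one well-chosen matrix is optimal for the symmetric model and for the planted dense subgraph~\cite{DGMSa,DGMSb}. They then showed in~\cite{DGMS} that for two communities one matrix is usually suboptimal, while two matrices are always optimal. For $k\ge3$ communities their two-matrix theorem requires a $k\times k$ parameter matrix to have $k$ distinct nonzero eigenvalues. This excludes even the symmetric model with three equal communities. Gaudio and Liu~\cite{GL} extended the theorem to $L$ edge labels, using $L$ matrices and a hypothesis of the same kind. Both algorithms need the model parameters, and both evaluate a posterior probability on the graph to fix the signs of the eigenvectors. It was predicted in~\cite{DGMS} that $L$ matrices are necessary, and~\cite[Section~5]{GL} conjectures this for all parameters outside a null set. These works leave two questions.
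\begin{quote}
\emph{Are two matrices optimal for every censored block model? How many matrices are needed when there are $L$ labels?}
\end{quote}
Our contributions are the following.
\begin{enumerate}
\item For all parameters and every family of encodings, we find the sharp threshold at which the outlier eigenvectors separate the communities. One algorithm, which uses no parameters and no likelihood, always attains it (Theorem~\ref{thm:main}).
\item We remove distinctness of the eigenvalues from the theorems of~\cite{DGMS,GL} and weaken the rank condition (Theorem~\ref{thm:two}, Remark~\ref{rem:cor}). We also show that some hypothesis is needed, so the answer to the first question is no (Theorem~\ref{thm:counter}).
\item We determine the possible numbers of matrices needed for generic parameters. This proves the conjecture for $L\le k$ and disproves it for every $L>k$ (Theorem~\ref{thm:number}).
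\end{enumerate}

\subsection{Model and Objective}
We use the labeled model of~\cite{HLM}, parametrized as in~\cite{GL}.

\begin{definition}[Labeled Stochastic Block Model]
Fix $k,L\ge2$ and $t>0$. Let $\rho\in(0,1)^k$ and $q_{ij}=q_{ji}\in(0,1)^L$, for $i,j\in[k]$, be probability vectors. Each vertex $v\in[n]$ independently receives a community $\sigma_0(v)$ with law $\rho$. Independently for each pair $u\neq v$, there is an edge $\{u,v\}$ with probability $t\log n/n$, and it carries a label in $[L]$ drawn from $q_{\sigma_0(u)\sigma_0(v)}$. We observe the resulting edge-labeled graph $G$.
\end{definition}

The CSBM is the case $L=2$, where we write $q_{ij}=(P_{ij},1-P_{ij})$. Let $V_i=\sigma_0^{-1}(i)$. An algorithm \emph{achieves exact recovery} if it outputs the partition $\{V_1,\dots,V_k\}$.

\subsection{Information Theoretic Boundary}
Let $\theta_i\in\R^{k\times L}$ be the array whose $r$-th row is $\rho_rq_{ri}$. We assume that $\theta_1,\dots,\theta_k$ are distinct, since otherwise two communities are indistinguishable. The Chernoff--Hellinger divergence~\cite{AS} of two positive arrays is
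\[
\Delta_+(\theta,\theta')=\max_{\xi\in[0,1]}\CH_\xi(\theta,\theta'),\qquad
\CH_\xi(\theta,\theta')=\sum\big[\xi\theta+(1-\xi)\theta'-\theta^\xi(\theta')^{1-\xi}\big],
\]
where the sum is over entries. Put
\[
t_c=\Big(\min_{i\ne j}\Delta_+(\theta_i,\theta_j)\Big)^{-1}.
\]
Exact recovery is possible with high probability if $t>t_c$ and impossible if $t<t_c$~\cite{YP,DGMS,GL}. We call a pair $(i,j)$ \emph{critical} if it attains the minimum. We write $W_{ij}=\log(\theta_i/\theta_j)\in\R^{k\times L}$ for the entrywise log-ratio, whose $r$-th row is $\log q_{ri}-\log q_{rj}$.

\subsection{Spectral Algorithms}
An \emph{encoding} is a vector $y\in\R^L$. It defines the symmetric matrix $A(G,y)$ whose $(u,v)$ entry is $y(\ell)$ if $\{u,v\}$ is an edge with label $\ell$, and $0$ if there is no edge. Let $Q(y)$ be the $k\times k$ matrix with entries $\langle y,q_{ij}\rangle$. The signed adjacency matrices of~\cite{DGMS} come from the encodings $(1,-s)$ with $s>0$.

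With high probability, $A(G,y)$ has exactly $\rank Q(y)$ eigenvalues of order $\log n$, and the others are $O(\sqrt{\log n})$. We call an eigenvalue an \emph{outlier} if its modulus exceeds $(\log n)^{3/4}$. If $Q(y)$ is invertible, the outliers are the $k$ eigenvalues of largest modulus.

\begin{definition}[Spectral embedding]
Given encodings $y_1,\dots,y_m$, take an orthonormal basis of outlier eigenvectors for each $A(G,y_a)$, and list all these vectors as $u_1,\dots,u_N$. The embedding of a vertex $v$ is $\Phi(v)=\sqrt n\,(u_1(v),\dots,u_N(v))\in\R^N$.
\end{definition}

\begin{algo}[\textsc{Spectral-Link}]\label{alg}
The input is $G$ and encodings $y_1,\dots,y_m$.
\begin{enumerate}
\item Compute the embedding $\Phi$.
\item Link $u$ and $v$ whenever $\|\Phi(u)-\Phi(v)\|\le(\log\log n)^{-1/2}$.
\item Output the connected components of the graph of links.
\end{enumerate}
\end{algo}

The algorithm is not told $k$, $t$, $\rho$ or $(q_{ij})$. To describe its threshold we use the \emph{dissonance} of~\cite{DGMS}, which is the Poisson rate function
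\[
\eta_i(x)=\sum\Big[x\log\frac{x}{\theta_i}-x+\theta_i\Big],\qquad x\in[0,\infty)^{k\times L}.
\]

\begin{definition}[Projected divergence]
For a subspace $\cZ\subset\R^{k\times L}$, let
\begin{equation}\label{eq:proj}
\Delta_{\cZ}(\theta_i,\theta_j)=\min\big\{\max\{\eta_i(x),\eta_j(x')\}:\ \proj_{\cZ}x=\proj_{\cZ}x'\big\}.
\end{equation}
To encodings $y_1,\dots,y_m$ we associate the subspace and the \emph{spectral threshold}
\begin{equation}\label{eq:Z}
\cZ=\operatorname{span}\big\{\phi\,y_a^T:\ a\in[m],\ \phi\in\range Q(y_a)\big\},\qquad
\tsp=\Big(\min_{i\ne j}\Delta_{\cZ}(\theta_i,\theta_j)\Big)^{-1}.
\end{equation}
\end{definition}

\begin{theorem}[Spectral threshold]\label{thm:main}
Fix any parameters and any encodings $y_1,\dots,y_m$.
\begin{enumerate}
\item If $t>\tsp$, then Algorithm~\ref{alg} achieves exact recovery with high probability.
\item If $t<\tsp$, then there are $i\ne j$ such that, with high probability,
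\[
\min_{u\in V_i,\,v\in V_j}\|\Phi(u)-\Phi(v)\|=O(1/\log\log n).
\]
If moreover the encodings are linearly independent, then for each fixed $p$ the following holds with high probability. For all affine functions $f_1,\dots,f_p$ on $\R^N$, there are $u\in V_i$ and $v\in V_j$ such that $f_b(\Phi(u))$ and $f_b(\Phi(v))$ have the same sign for every $b$.
\end{enumerate}
\end{theorem}

Thus, below $\tsp$, no rounding rule separates the embedded communities with a constant margin. For linearly independent encodings, which include those of~\cite{DGMS,GL}, no rule based on boundedly many hyperplanes separates them at all, even if it is chosen with knowledge of $G$ and $\sigma_0$.

For the CSBM, let $\cR\subset\R^k$ be the span of $\one$ and the columns of $P$, and set
\[
t_2=\Big(\min_{i\ne j}\Delta_{\cR\otimes\R^2}(\theta_i,\theta_j)\Big)^{-1}.
\]

\begin{theorem}[Two matrices, all parameters]\label{thm:two}
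Consider any CSBM.
\begin{enumerate}
\item Every family of encodings has $\tsp\ge t_2$. The encodings $(1,-s_1),(1,-s_2)$ have $\tsp=t_2$ for all distinct $s_1,s_2>0$ outside a set of at most one point.
\item We have $t_2=t_c$ if both columns of $W_{ij}$ lie in $\cR$ for all pairs $(i,j)$, and only if they do for all critical pairs. In particular, $t_2=t_c$ if $\cR=\R^k$, or if each column of $P$ takes at most two values.
\item The ratio $t_2/t_c$ is unbounded over models with $k=4$.
\end{enumerate}
\end{theorem}

The hypothesis in~\cite{DGMS} is that $P\diag(\rho)$, or more generally some $Q((1,-s))\diag(\rho)$, has $k$ distinct nonzero eigenvalues. Invertibility alone already gives $\cR=\R^k$.

\begin{remark}\label{rem:cor}
By Lemma~\ref{lem:div} below, $\tsp=t_c$ whenever all $W_{ij}$ lie in $\cZ$. If a single $Q(y)$ is invertible, then $L$ generic encodings give $\cZ=\R^{k\times L}$ and are optimal. This strengthens the main theorem of~\cite{GL}. If $q_{ii}=p$ for all $i$ and $q_{ij}=q$ for all $i\ne j$, take $y=\log(p/q)$. Then $W_{ij}=(e_i-e_j)y^T$ and $Q(y)(e_i-e_j)=\langle y,p-q\rangle(e_i-e_j)\ne0$. So one matrix is optimal in this model for all $k$, $L$ and $\rho$.
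\end{remark}

The class \textsc{Spectral-Two} of~\cite{DGMS} takes the top $k$ eigenvectors of two signed adjacency matrices and forms $k$ linear combinations of them. It assigns each vertex to the combination that is largest there; we break ties in a fixed order. When $\cR\ne\R^k$, some of these eigenvectors are not outliers, and Theorem~\ref{thm:main} does not apply to them. The next result shows that they cannot make the class optimal.

\begin{theorem}[Failure of \textsc{Spectral-Two}]\label{thm:counter}
Fix a sufficiently small $\epsilon>0$ and consider the CSBM with
\[
\rho=\Big(\frac9{20},\frac1{10},\frac9{20}\Big),\qquad
P=\begin{pmatrix}1-\epsilon&1/2&\epsilon\\1/2&1/2&1/2\\ \epsilon&1/2&1-\epsilon\end{pmatrix}.
\]
There is $t'>t_c$ with the following property. Fix $t<t'$, two linearly independent encodings, and an integer $K\ge3$. With high probability, no nontrivial linear combination of $\one$ and the eigenvectors for the $K$ largest and $K$ smallest eigenvalues of the two matrices is nonnegative on $V_1$ and nonpositive on $V_2$. In particular, every algorithm in \textsc{Spectral-Two} fails with high probability, even if its weights depend on $G$.
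\end{theorem}

Finally, let $m^\star$ be the least number of encodings for which $\tsp=t_c$, with $m^\star=\infty$ if there is none. Put $\kappa=\binom{k+1}{2}-1$.

\begin{theorem}[The number of matrices]\label{thm:number}
For Lebesgue-almost every $(\rho,(q_{ij}))$,
\[
\min\{L,k\}\le m^\star\le\min\{L,\kappa\}.
\]
Every integer in this range is the value of $m^\star$ on a nonempty open set of parameters.
\end{theorem}

So $m^\star=L$ almost everywhere if and only if $L\le k$. For two communities, $m^\star=2$ almost everywhere, however many labels there are.

\subsection{Proof Ideas}
The \emph{degree profile} of a vertex counts its edges of each label to each community.

\smallskip\noindent\textbf{Step 1: The shape of the embedding.}
As shown in~\cite{DGMS}, the rescaled profiles of community $i$ fill the convex set $\{\eta_i\le1/t\}$. The embedding is close to a linear image of the profile, with kernel $\cZ^\perp$. When eigenvalues repeat, this linear map contains an unknown rotation, which is why earlier work needed distinctness. We never identify the map. A linear image of a convex set is connected, so linking nearby points finds the communities whenever the images are disjoint.

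\smallskip\noindent\textbf{Step 2: Counting matrices.}
Projection onto $\cZ$ preserves the divergence of a pair exactly when $W_{ij}\in\cZ$. The encodings must therefore span the rows of $W_{ij}$ for each critical pair. One pair has only $k$ rows, and the rows of all pairs span at most $\kappa$ dimensions.

\smallskip\noindent\textbf{Step 3: Eigenvectors that are not outliers.}
In Theorem~\ref{thm:counter} the graph is sparse enough that the extra eigenvectors are localized around a few vertices of large weighted degree. Their entries near such a vertex depend on edge labels and not on communities. A correct classifier must therefore give them a tiny weight. That weight is too small to repair the many vertices which the outlier eigenvectors misclassify.

\subsection{Discussion}
The geometry of Section~\ref{sec:geom} is a quantitative form of that in~\cite[Section~2]{DGMS}, and Section~\ref{sec:entry} uses the leave-one-out method of~\cite{AFWZ}. The pruning and the test vectors in Section~\ref{sec:bulk} are adapted from Alt, Ducatez and Knowles~\cite{ADK}. Clustering a spectral embedding by distances appears in Vu~\cite{Vu}, in a regime where the clusters are far apart compared with their diameters. For the unlabeled block model, Zhang~\cite{Zhang} found the error exponent of standard spectral clustering. Also for that model, Zhou~\cite{Zhou} recently obtained optimal error rates from the leading eigenpairs and the degrees, with unknown parameters and a connectivity matrix of full rank.

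We do not treat $t=\tsp$, and we always encode a missing edge by $0$. Eigenvectors that are not outliers are handled only in the setting of Proposition~\ref{prop:bulk}. We leave open whether a bounded number of them can lower the threshold in other models.

\subsection{Notation}
We write $d=t\log n$. We condition throughout on an assignment $\sigma_0$ with $\big||V_i|-\rho_in\big|\le n^{2/3}$ for all $i$, which holds with high probability. Constants $c,C>0$ may depend on the parameters and the encodings, and may change from line to line. The norm $\|\cdot\|$ is Euclidean for vectors and $k\times L$ arrays, and is the operator norm for $n\times n$ matrices. The Frobenius norm is $\|\cdot\|_F$, the $v$-th row of $X$ is $X_{v\cdot}$, and $g_S$ is the vector $g$ with its entries outside $S$ set to zero. For subspaces $\cR\subset\R^k$ and $Y\subset\R^L$, the span of the arrays $\phi y^T$ with $\phi\in\cR$ and $y\in Y$ is $\cR\otimes Y$.

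\subsection{Organization}
Section~\ref{sec:geom} studies degree profiles and Section~\ref{sec:entry} relates them to eigenvectors. Theorems~\ref{thm:main} and~\ref{thm:two} are proved in Section~\ref{sec:perf}, Theorem~\ref{thm:number} in Section~\ref{sec:labels}, and Theorem~\ref{thm:counter} in Section~\ref{sec:bulk}. The appendices contain the proofs of three auxiliary lemmas.

\section{Geometry of Degree Profiles}\label{sec:geom}
Let $x(v)\in\R^{k\times L}$ be the rescaled degree profile of $v$: its $(r,\ell)$ entry is $1/d$ times the number of edges with label $\ell$ from $v$ to $V_r$. The \emph{dissonance range} of community $i$ is $\DR_i=\{x:t\eta_i(x)\le1\}$. The function $\eta_i$ is continuous and convex, vanishes only at $\theta_i$, and has compact sublevel sets. So $\DR_i$ is compact and convex.

\subsection{Counting Degree Profiles}
For $z\in\mathbb{Z}_{\ge0}^{k\times L}$, let $N_i(z)$ be the number of $v\in V_i$ with $x(v)=z/d$. Put
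\[
E_i(z)=n^{1-t\eta_i(z/d)},\qquad \omega=\exp(\sqrt{\log n}).
\]
The following lemma is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
With high probability, all degrees are at most $Cd$, and for all $i$ and $z$:
\begin{enumerate}
\item $N_i(z)\le\omega E_i(z)$;
\item $N_i(z)\ge E_i(z)/\omega$ if $E_i(z)\ge\omega$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:dense}
Let $\delta_n=(\log n)^{-1/2}$. With high probability, for every $i$, each $x(v)$ with $v\in V_i$ is within $C\delta_n$ of $\DR_i$, and each point of $\DR_i$ is within $C\delta_n$ of $x(v)$ for at least $\omega$ vertices $v\in V_i$.
\end{corollary}

\begin{proof}
Note that $\omega=n^{\delta_n}$. For $v\in V_i$, Lemma~\ref{lem:count}(1) gives $t\eta_i(x(v))\le1+\delta_n$. By convexity, $\theta_i+(x(v)-\theta_i)/(1+\delta_n)\in\DR_i$. Conversely, for $x\in\DR_i$ the point $\theta_i+(1-3\delta_n)(x-\theta_i)$ has $t\eta_i\le1-3\delta_n$. Rounding it down to a point $z/d$ changes $\eta_i$ by $O(\log d/d)=o(\delta_n)$. So $E_i(z)\ge\omega^2$, and Lemma~\ref{lem:count}(2) gives $N_i(z)\ge\omega$.
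\end{proof}

\subsection{The Projected Divergence}
Part (2) of the next lemma restates the tangent hyperplane argument of~\cite{DGMS} in terms of $\Delta_{\cZ}$.

\begin{lemma}\label{lem:div}
Let $i\ne j$.
\begin{enumerate}
\item $\Delta_{\cZ}(\theta_i,\theta_j)$ is nondecreasing in $\cZ$.
\item $\Delta_{\cZ}(\theta_i,\theta_j)\le\Delta_+(\theta_i,\theta_j)$, with equality if and only if $W_{ij}\in\cZ$.
\item $\Delta_{\cZ}(\theta_i,\theta_j)$ is jointly continuous in $\theta_i$, $\theta_j$ and $\cZ$, when $\dim\cZ$ is fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging $\cZ$ adds constraints to~\eqref{eq:proj}, which gives (1).

For (2), write $W=W_{ij}$ and $\Delta_+=\Delta_+(\theta_i,\theta_j)$. The function $\xi\mapsto\CH_\xi(\theta_i,\theta_j)$ is strictly concave and vanishes at $0$ and $1$, so its maximizer $\xi$ is interior. Let $x^\star=\theta_i^\xi\theta_j^{1-\xi}$. The derivative at $\xi$ equals $\eta_i(x^\star)-\eta_j(x^\star)$, and the value at $\xi$ equals $\xi\eta_i(x^\star)+(1-\xi)\eta_j(x^\star)$. Hence $\eta_i(x^\star)=\eta_j(x^\star)=\Delta_+$, and the pair $(x^\star,x^\star)$ shows that $\Delta_{\cZ}\le\Delta_+$. Also
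\[
\nabla\eta_i(x^\star)=-(1-\xi)W,\qquad\nabla\eta_j(x^\star)=\xi W.
\]
By convexity, $\xi\eta_i(x)+(1-\xi)\eta_j(x')\ge\Delta_+-\xi(1-\xi)\langle W,x-x'\rangle$. If $W\in\cZ$, the last term vanishes for every feasible pair, so $\Delta_{\cZ}=\Delta_+$. Otherwise $h=\proj_{\cZ^\perp}W$ is nonzero. For small $s>0$ the pair $(x^\star+sh,x^\star-sh)$ is feasible and both of its dissonances are below $\Delta_+$.

For (3), take a convergent sequence of triples $(\theta_i,\theta_j,\cZ)$. The minimizers in~\eqref{eq:proj} stay bounded, and their limit points are feasible for the limiting triple. This gives lower semicontinuity. For upper semicontinuity, take a minimizer for the limiting triple and add the same small constant to all its entries. We obtain a feasible pair $(x,x')$ with positive entries and nearly the same value. For $\cZ'$ near $\cZ$, the pair $(x,x'+\proj_{\cZ'}(x-x'))$ is feasible for $\cZ'$ and close to $(x,x')$.
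\end{proof}

\section{Entrywise Eigenvector Bounds}\label{sec:entry}

\begin{proposition}\label{prop:entry}
Fix encodings $y_1,\dots,y_m$ and let $\cZ$ be as in~\eqref{eq:Z}. With high probability, $N=\sum_a\rank Q(y_a)$, and there is a linear map $\Psi:\R^{k\times L}\to\R^N$, depending on $G$, such that
\begin{gather}
\max_v\|\Phi(v)-\Psi x(v)\|\le C/\log\log n,\label{eq:approx}\\
c\|\proj_{\cZ}x\|\le\|\Psi x\|\le C\|\proj_{\cZ}x\|\quad\text{for all }x.\label{eq:bilip}
\end{gather}
In particular $\max_v\|\Phi(v)\|\le C$. If the encodings are linearly independent, then $\Psi$ is onto.
\end{proposition}

\begin{proof}
Fix one encoding $y$. Let $A=A(G,y)$ and let $A^\star_{uv}=\frac dnQ(y)_{\sigma_0(u)\sigma_0(v)}$ for all $u,v$. The matrix $A^\star$ has rank $p=\rank Q(y)$. Its range consists of the vectors $\phi\circ\sigma_0$ with $\phi\in\range Q(y)$, and its nonzero eigenvalues have modulus between $cd$ and $Cd$.

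By~\cite[Theorem~5.2]{LR}, if a graph has independent edges of probability at most $d/n$, where $d\ge c\log n$, then with high probability its adjacency matrix is within $C\sqrt d$ of its mean in operator norm. Applying this to each label gives
\begin{equation}\label{eq:norm}
\|A-A^\star\|\le C\sqrt d.
\end{equation}
Let $A^{(v)}$ be $A$ with row and column $v$ set to zero. All degrees are at most $Cd$, so $\|A_{v\cdot}\|\le C\sqrt d$ and~\eqref{eq:norm} also holds for every $A^{(v)}$. By Weyl's inequality, $A$ and each $A^{(v)}$ have $p$ eigenvalues of order $d$, and their other eigenvalues are $O(\sqrt d)$. We may assume $p\ge1$.

Let $\Pi,\Pi^{(v)},\Pi^\star$ be the projections onto the outlier eigenspaces of $A,A^{(v)},A^\star$. Let $X,X'$ be any two of these matrices, with projections $\Pi_X,\Pi_{X'}$, and let the columns of $U_X$ be orthonormal outlier eigenvectors of $X$. If $Xu=\lambda u$, then $(\lambda-X')u=(X-X')u$. Projecting onto the kernel of $\Pi_{X'}$ yields
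\begin{equation}\label{eq:DK}
\|\Pi_X-\Pi_{X'}\|_F=\sqrt2\,\|(I-\Pi_{X'})U_X\|_F\le\frac Cd\|(X-X')U_X\|_F.
\end{equation}
Write $U=U_A$, $AU=U\Lambda$ and $\tau=\max_v\|U_{v\cdot}\|\ge n^{-1/2}$. Since $(A-A^{(v)})U=e_vU_{v\cdot}\Lambda+A_{v\cdot}^TU_{v\cdot}$, the bounds~\eqref{eq:norm} and~\eqref{eq:DK} give
\[
\|\Pi-\Pi^{(v)}\|_F\le C\tau,\qquad\|\Pi-\Pi^\star\|_F+\|\Pi^{(v)}-\Pi^\star\|_F\le C/\sqrt d.
\]
The rows of $\Pi$ have norm at most $\tau$, and those of $\Pi^\star$ have norm at most $C/\sqrt n$. So every row of $\Pi^{(v)}-\Pi^\star$ has norm at most $C\tau$. Let $B_v$ index its rows of norm greater than $d^{-1/4}n^{-1/2}$. The Frobenius bound gives $|B_v|\le Cn/\sqrt d$.

The set $B_v$ is independent of the edges at $v$. The probability that $v$ has at least $j$ neighbors in a given set of size at most $Cn/\sqrt d$ is at most $(eC\sqrt d/j)^j$. This is below $n^{-2}$ for $j=\lceil C'd/\log d\rceil$ with $C'$ large. Hence, with high probability, for every $v$,
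\begin{align*}
\|A_{v\cdot}(\Pi-\Pi^\star)\|
&\le\|A_{v\cdot}\|\,\|\Pi-\Pi^{(v)}\|+\|A_{v\cdot}(\Pi^{(v)}-\Pi^\star)\|\\
&\le C\tau\sqrt d+\frac{Cd^{3/4}}{\sqrt n}+\frac{C\tau d}{\log d}\le\frac{C\tau d}{\log d}.
\end{align*}
As $U=A\Pi U\Lambda^{-1}$, we conclude that
\begin{equation}\label{eq:row}
\|U_{v\cdot}-A_{v\cdot}\Pi^\star U\Lambda^{-1}\|\le C\tau/\log d.
\end{equation}
Since $\|A_{v\cdot}\Pi^\star\|\le Cd/\sqrt n$, this implies $\tau\le C/\sqrt n+C\tau/\log d$, and so $\tau\le C/\sqrt n$.

The $b$-th column of $\sqrt n\,\Pi^\star U$ is $\phi_b\circ\sigma_0$ for some $\phi_b\in\range Q(y)$. Because $\|\Pi-\Pi^\star\|=o(1)$, we have $\sum_r\rho_r\phi_b(r)\phi_{b'}(r)=\delta_{bb'}+o(1)$. Thus $(\phi_b)$ is a uniformly well-conditioned basis of $\range Q(y)$. The $b$-th entry of $\sqrt n\,A_{v\cdot}\Pi^\star U\Lambda^{-1}$ equals
\[
\frac d{\Lambda_{bb}}\,\big\langle\phi_by^T,x(v)\big\rangle,\qquad\text{where }c\le d/|\Lambda_{bb}|\le C.
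\]
Let $\Psi$ list these linear functionals over all the encodings. Then~\eqref{eq:row} gives~\eqref{eq:approx}. Up to constant factors, $\|\Psi x\|$ equals $\sum_a\|\proj_{\cZ_a}x\|$, where $\cZ_a=\range Q(y_a)\otimes\R y_a$. This is a fixed seminorm with kernel $\cZ^\perp$, which gives~\eqref{eq:bilip}. If the $y_a$ are linearly independent, then $\cZ$ is the direct sum of the $\cZ_a$. So $\dim\cZ=N$ and $\Psi$ is onto.
\end{proof}

\section{Performance of Spectral Algorithms}\label{sec:perf}

\subsection{Arbitrary Encodings}
We first describe the embedding below the threshold.

\begin{lemma}\label{lem:overlap}
Suppose that $t\Delta_{\cZ}(\theta_i,\theta_j)<1$. There is $\beta>0$ such that, with high probability, $\range\Psi$ contains a ball $\cB$ of radius $c$, whose center has norm at most $C$, with the following property. Each point of $\cB$ is within $C/\log\log n$ of $\Phi(v)$ for at least $n^\beta$ vertices $v\in V_i$ and at least $n^\beta$ vertices $v\in V_j$.
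\end{lemma}

\begin{proof}
Take a minimizer in~\eqref{eq:proj} and add a small constant to all its entries. This gives positive arrays $x,x'$ with the same projection and with $t\eta_i(x),t\eta_j(x')<1$. For some $\beta,\varrho>0$, we have $t\eta_i\le1-2\beta$ within distance $2\varrho$ of $x$, and $t\eta_j\le1-2\beta$ within distance $2\varrho$ of $x'$. Let $h\in\cZ$ with $\|h\|\le\varrho$. By Lemma~\ref{lem:count}(2), at least $n^\beta$ vertices of $V_i$ have profile $x+h+O(1/d)$, and at least $n^\beta$ vertices of $V_j$ have profile $x'+h+O(1/d)$. By~\eqref{eq:bilip}, $\Psi(x+h)=\Psi(x'+h)$, and as $h$ varies these points cover a ball of radius $c\varrho$ in $\range\Psi$. Now apply~\eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $t>\tsp$. By~\eqref{eq:proj}, the compact sets $\proj_{\cZ}\DR_i$ are disjoint. By~\eqref{eq:bilip}, the convex sets $\Psi(\DR_i)$ are at distance at least $c$ from one another. By Corollary~\ref{cor:dense} and~\eqref{eq:approx}, the Hausdorff distance between $\Phi(V_i)$ and $\Psi(\DR_i)$ is at most $\ve_n=C/\log\log n$. Hence no link joins two different communities.

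Now let $u,v\in V_i$. Choose points of $\Psi(\DR_i)$ within $\ve_n$ of $\Phi(u)$ and $\Phi(v)$, and divide the segment between them into pieces of length at most $\ve_n$. Each division point is within $\ve_n$ of $\Phi(V_i)$. This gives a chain from $u$ to $v$ with steps of length at most $3\ve_n\le(\log\log n)^{-1/2}$. So $V_i$ is a component, proving (1).

Suppose $t<\tsp$, and choose $i,j$ with $t\Delta_{\cZ}(\theta_i,\theta_j)<1$. The first claim in (2) follows from Lemma~\ref{lem:overlap}. For linearly independent encodings, $\cB$ is a ball of $\R^N$. Constant functions $f_b$ may be ignored. By comparing volumes, there is $c'=c'(p)>0$ such that the $c'$-neighborhoods of $p$ hyperplanes never cover $\cB$. Take a point of $\cB$ at distance at least $c'$ from each hyperplane $\{f_b=0\}$, and take $u\in V_i$ and $v\in V_j$ embedded within $\ve_n$ of it.
\end{proof}

\subsection{Two Matrices}

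\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) Every $Q(y)$ is a linear combination of $P$ and $\one\one^T$, so its range lies in $\cR$. Hence $\cZ\subset\cR\otimes\R^2$, and $\tsp\ge t_2$ by Lemma~\ref{lem:div}(1).

The matrix $Q((1,-s))$ is a positive multiple of $P-a\one\one^T$, where $a=s/(1+s)$. If its range is smaller than $\cR$, then its kernel contains a vector $z\notin\cR^\perp$. Since $Pz=a\langle\one,z\rangle\one$, we must have $\langle\one,z\rangle\ne0$, and we normalize so that $\langle\one,z\rangle=1$. If $z'$ is such a vector for $a'$, then $a=\langle z',Pz\rangle=a'$. So there is at most one exceptional $s$. Any two other values give linearly independent encodings for which $\range Q=\cR$, and then $\cZ=\cR\otimes\R^2$.

(2) The first assertion follows from Lemma~\ref{lem:div}(2), and it covers the case $\cR=\R^k$. If a column of $P$ takes at most two values, then any entrywise function of that column is a linear combination of it and $\one$. So $(\log P_{ri})_r$ and $(\log(1-P_{ri}))_r$ lie in $\cR$.

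(3) Let $\rho$ be uniform and let $P_{ij}=a_i+a_j$, where $a=(\epsilon,2\epsilon,\frac18,\frac14)$ and $\epsilon\to0$. Then $\cR$ is spanned by $\one$ and $a$. Keeping one term of $\CH_{1/2}$ gives $\Delta_+(\theta_1,\theta_2)\ge\frac18(\sqrt3-\sqrt2)^2\epsilon$. The other divergences are bounded below, so $t_c=O(1/\epsilon)$.

We have $\theta_2-\theta_1=\frac\epsilon4\one\,(1,-1)$. Let $u\in\R^4$ be the vector supported on $\{3,4\}$ for which $u-\one$ is orthogonal to $\one$ and $a$. It stays bounded as $\epsilon\to0$. The array $x=\theta_1+\frac\epsilon4u\,(1,-1)$ has the same projection onto $\cR\otimes\R^2$ as $\theta_2$. The entries in rows $3$ and $4$ of $\theta_1$ are bounded below, so $\eta_1(x)=O(\epsilon^2)$. Since $\eta_2(\theta_2)=0$, we get $1/t_2=O(\epsilon^2)$.
\end{proof}

\section{More than Two Labels}\label{sec:labels}
For a subspace $Y\subset\R^L$, put $\Gamma(Y)=\min_{i\ne j}\Delta_{\R^k\otimes Y}(\theta_i,\theta_j)$. Call $Y$ \emph{regular} if $Q(y)$ is invertible for some $y\in Y$. Such vectors are then dense in $Y$, so $Y$ has a basis of them. Lemma~\ref{lem:div} gives three facts.
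\begin{itemize}
\item[(F1)] Encodings that lie in $Y$ have $1/\tsp\le\Gamma(Y)\le1/t_c$.
\item[(F2)] If $Y$ is regular and $\Gamma(Y)=1/t_c$, then $m^\star\le\dim Y$.
\item[(F3)] If $\Gamma(Y)=1/t_c$, then $Y$ contains the rows of $W_{ij}$ for every critical pair.
\end{itemize}
Let $Y^\star$ be the span of the rows of all the $W_{ij}$, so that $\Gamma(Y^\star)=1/t_c$. It is also the span of the $\kappa$ vectors $\log q_{ab}-\log q_{11}$ with $a\le b$ and $(a,b)\neq(1,1)$. Call $(q_{ij})$ \emph{generic} if $\rank W_{ij}=\min\{L,k\}$ for all $i\ne j$, $\dim Y^\star=\min\{L,\kappa\}$, and $Q(\log q_{11}-\log q_{12})$ is invertible. The last condition makes $Y^\star$ regular.

\begin{lemma}\label{lem:generic}
The generic parameters form an open set of full measure.
\end{lemma}

\begin{proof}
Each condition says that one of finitely many real-analytic functions on a connected domain is nonzero. So it suffices to give one example for each condition.

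For a fixed positive probability vector $q_0$, the vectors $\log q-\log q_0$ span $\R^L$ as $q$ varies. Indeed, letting one coordinate of $q$ tend to zero produces the corresponding coordinate direction. For the first condition, set $q_{rj}=q_0$ for all $r\ne j$. Up to sign, the rows of $W_{ij}$ are then $k$ such vectors, and they can be chosen freely. The second condition is handled in the same way, with $q_0=q_{11}$.

For the third, take $q_{ii}=p$ and $q_{ij}=q$ for $i\ne j$, and let $y=\log(p/q)$. The eigenvalues of $Q(y)$ are $\langle y,p-q\rangle>0$ and $\langle y,p\rangle+(k-1)\langle y,q\rangle$. The latter tends to infinity as one coordinate of $q$ tends to zero.
\end{proof}

\begin{lemma}\label{lem:star}
For any $k,L\ge2$ there are a generic $(q_{ij})$ and a vector $\rho$ for which $(1,2),\dots,(1,k)$ are all critical. Moreover, an arbitrarily small change of $\rho$ makes $(1,2)$ the only critical pair.
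\end{lemma}

\begin{proof}
We have $\Delta_+(\theta_i,\theta_j)=\max_\xi\sum_r\rho_r\CH_\xi(q_{ri},q_{rj})$. This is homogeneous in $\rho$, so we may normalize $\rho$ at the end. Start from $q^\circ_{ii}=p$ and $q^\circ_{ij}=q\ne p$. There the divergence is
\[
F(\rho_i,\rho_j)=\max_\xi\big[\rho_i\CH_\xi(p,q)+\rho_j\CH_\xi(q,p)\big],
\]
which is strictly increasing in each argument. Choose $s\in(0,1)$ with $F(2-s,2-s)>F(1,2)$. Fix $\rho_1=1$, and let $(\rho_2,\dots,\rho_k)$ range over $[2-s,2+s]^{k-1}$.

Take a generic $(q_{ij})$ close to $(q_{ij}^\circ)$. By continuity, $\Delta_+(\theta_i,\theta_j)>F(1,2)$ on the whole box for distinct $i,j\ge2$. Also $\Delta_+(\theta_1,\theta_j)-F(1,2)$ is negative on the face $\rho_j=2-s$ and positive on the face $\rho_j=2+s$. By the Poincar\'e--Miranda theorem, these $k-1$ functions have a common zero. At that point the critical pairs are exactly $(1,2),\dots,(1,k)$.

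Now decrease $\rho_2$ by a small $s'$. For $j\ge3$, the divergence of $(1,j)$ drops by at most $s'\Delta_+(q_{21},q_{2j})$. The divergence of $(1,2)$ drops by at least $s'\CH_{\xi'}(q_{21},q_{22})$, where $\xi'$ is its new maximizer. Since this divergence is bounded below, $\xi'$ stays away from $0$ and $1$. As $(q_{ij})\to(q^\circ_{ij})$, the first rate therefore tends to zero and the second stays bounded below. So $(1,2)$ becomes the only critical pair, provided $(q_{ij})$ was chosen close enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
For generic parameters, (F1) and (F3) give $m^\star\ge\min\{L,k\}$, and (F2) applied to $Y^\star$ gives $m^\star\le\min\{L,\kappa\}$. By Lemma~\ref{lem:generic} this proves the first claim. It also proves the second when $L\le k$.

Let $k\le m\le\min\{L,\kappa\}$. Apply Lemma~\ref{lem:star} with $m$ labels, and split the last label into $L-m+1$ equally likely labels. Splitting preserves each $\Delta_+(\theta_i,\theta_j)$ and repeats the last column of each $W_{ij}$. We obtain a model with $L$ labels in which $Y^\star$ is regular of dimension $m$, $\rank W_{12}=k$, and all pairs $(1,j)$ are critical.

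Since $W_{ij}=W_{1j}-W_{1i}$, the rows for the critical pairs span $Y^\star$. By (F3), $\Gamma(Y)<1/t_c$ for every $Y$ of dimension $m-1$. By Lemma~\ref{lem:div}(3) and compactness of the Grassmannian, the same holds throughout an open neighborhood $\mathcal O$ of this model. By (F1), $m^\star\ge m$ on $\mathcal O$.

Changing $\rho$ slightly gives a point of $\mathcal O$ with the same $Y^\star$ at which $(1,2)$ is the only critical pair. At this point, every other pair satisfies
\begin{equation}\label{eq:slack}
\Delta_{\R^k\otimes Y}(\theta_i,\theta_j)>\Delta_+(\theta_1,\theta_2)
\end{equation}
with $Y=Y^\star$. Complete the rows of $W_{12}$ to a basis of $Y^\star$ by $m-k$ fixed vectors. For nearby parameters, let $Y$ be spanned by these fixed vectors and the rows of the new $W_{12}$. Then $Y$ has dimension $m$ and varies continuously. In a neighborhood it is still regular and still satisfies~\eqref{eq:slack}. As $W_{12}\in\R^k\otimes Y$, we get $\Gamma(Y)=\Delta_+(\theta_1,\theta_2)=1/t_c$. By (F2), $m^\star=m$ on a nonempty open subset of $\mathcal O$.
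\end{proof}

\section{Eigenvectors beyond the Outliers}\label{sec:bulk}
Theorem~\ref{thm:counter} is a special case of the following result.

\begin{proposition}\label{prop:bulk}
Suppose that $\pi=\sum_r\rho_rq_{ri}$ is the same for all communities $i$, and that $t<1/(\log4-1)$. Let $y_1,\dots,y_m$ be linearly independent encodings, and let $i\neq j$ satisfy $t\Delta_{\cZ}(\theta_i,\theta_j)<1$. Fix $K\ge k$. With high probability, no nontrivial linear combination of $\one/\sqrt n$ and orthonormal eigenvectors for the $K$ largest and $K$ smallest eigenvalues of each $A(G,y_a)$ is nonnegative on $V_i$ and nonpositive on $V_j$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Here $\pi=(\frac12,\frac12)$ for every community. As $\epsilon\to0$,
\[
\Delta_+(\theta_1,\theta_2)=\Delta_+(\theta_3,\theta_2)=\frac9{10}\max_\xi\Big[1-2^{\xi-1}\big((1-\epsilon)^\xi+\epsilon^\xi\big)\Big]\longrightarrow\frac9{20},
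\]
while $\Delta_+(\theta_1,\theta_3)\ge\frac9{10}(1-2\sqrt\epsilon)$. So for small $\epsilon$ the pair $(1,2)$ is critical, and $t_c$ is close to $20/9<1/(\log4-1)\approx2.59$.

Next, $\cR=\{z:z_1+z_3=2z_2\}$. The first column of $W_{12}$ is $(\log(2-2\epsilon),0,\log(2\epsilon))^T$. It is not in $\cR$, because $4\epsilon(1-\epsilon)\ne1$. By Lemma~\ref{lem:div}(2),
\[
t'=\min\big\{1/(\log4-1),\ 1/\Delta_{\cR\otimes\R^2}(\theta_1,\theta_2)\big\}>t_c.
\]
Since $\cZ\subset\cR\otimes\R^2$, Proposition~\ref{prop:bulk} applies for all $t<t'$. If an algorithm in \textsc{Spectral-Two} succeeded, then the difference of the scores that win on $V_1$ and on $V_2$ would be a combination of the excluded kind.
\end{proof}

For the rest of the section we assume the hypotheses of Proposition~\ref{prop:bulk}.

\subsection{Typical and Atypical Vertices}
Fix one encoding $y$, rescaled so that $\sum_\ell\pi(\ell)y(\ell)^2=1$. With $A,A^\star$ as in Section~\ref{sec:entry}, put
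\[
M=A/\sqrt d,\qquad M^\star=A^\star/\sqrt d,\qquad H=M-M^\star,\qquad D_v=\sum_wM_{vw}^2,
\]
and let $D=\diag(D_v)$. By~\eqref{eq:norm}, $\|H\|\le C$. We have $D_v=f(x(v))$, where $f(x)=\sum_{r,\ell}y(\ell)^2x_{r\ell}$, and $f(\theta_r)=1$ for all $r$.

Let $\alpha^\star$ be the maximum of $f$ on $\bigcup_r\DR_r$. Since $\eta_r(2\theta_r)=\log4-1<1/t$, we have $\alpha^\star>2$. By Corollary~\ref{cor:dense}, with high probability $\max_vD_v\le\alpha^\star+o(1)$, and at least $K$ vertices have $D_v=\alpha^\star+o(1)$.

Given $\ve\in(0,1)$, call $v$ \emph{typical} if $\|x(v)-\theta_{\sigma_0(v)}\|\le\ve$. A typical vertex has $|D_v-1|\le C\ve$. Let $\cA$ be the set of atypical vertices; it does not depend on $y$. The next two lemmas are proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:prune}
Fix $\ve$ and an integer $R\ge3$. With high probability, $|\cA|\le n^{1-c(\ve)}$, and one can delete edges, $O_{\ve,R}(1)$ at each vertex, so that in the remaining graph $G'$ the balls of radius $R$ around the vertices of $\cA$ are disjoint and induce trees.
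\end{lemma}

\begin{lemma}\label{lem:bulknorm}
Fix $\ve$. With high probability, $|\langle z,Hz\rangle|\le(2+C\ve)\|z\|^2$ for every $z$ that vanishes on $\cA$. The constant $C$ does not depend on $\ve$.
\end{lemma}

\subsection{Localization}
For $|\lambda|>2$, let $\mu=\mu(\lambda)$ be the solution of $\mu+1/\mu=\lambda$ with $|\mu|<1$. Put $\alpha(\lambda)=\lambda/\mu=1+\mu^{-2}$. The function $\mu$ is odd. The function $\alpha$ is even and increases from $2$ to $\infty$ with $|\lambda|$. Define $\lambda^\star>2$ by $\alpha(\lambda^\star)=\alpha^\star$.

For $v\in\cA$ and $0\le p\le R$, we define a vector $\psi_{v,p}$ supported on the vertices at distance $p$ from $v$ in $G'$. Its entry at $w$ is the product of the entries of $M$ along the path from $v$ to $w$; thus $\psi_{v,0}=e_v$. For $\varphi$ supported on $\cA$, set
\[
F_\lambda\varphi=\sum_{v\in\cA}\varphi_v\sum_{p=0}^{R-1}\mu^p\psi_{v,p}.
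\]
This vector agrees with $\varphi$ on $\cA$.

\begin{lemma}\label{lem:local}
Fix a compact interval $I\subset(2,\infty)$. There is $C$ such that the following holds for every $\zeta\in(0,1)$, if $\ve$ is sufficiently small and $R$ is sufficiently large. With high probability, for all $\lambda$ with $|\lambda|\in I$:
\begin{enumerate}
\item every $\varphi$ supported on $\cA$ satisfies $\|\varphi\|\le\|F_\lambda\varphi\|\le C\|\varphi\|$ and
\[
\|(\lambda-M)F_\lambda\varphi-\mu(\alpha(\lambda)-D)\varphi\|\le\zeta\|\varphi\|;
\]
\item every $g$ with $\|(\lambda-M)g\|\le\zeta\|g\|$ satisfies
\[
\|g-F_\lambda g_{\cA}\|+\|(\alpha(\lambda)-D)g_{\cA}\|\le C\zeta\|g\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M'$ be the analogue of $M$ for $G'$. Each row of $M-M'$ has boundedly many nonzero entries, so $\|M-M'\|=o(1)$. Every vertex in the tree of $v$ other than $v$ is typical. Hence $M'\psi_{v,0}=\psi_{v,1}$ and, entry by entry,
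\begin{align*}
M'\psi_{v,1}&=\psi_{v,2}+(D_v+o(1))\psi_{v,0},\\
M'\psi_{v,p}&=\psi_{v,p+1}+(1+O(\ve))\psi_{v,p-1}\qquad(2\le p<R).
\end{align*}
For the same reason $\|\psi_{v,p}\|^2\le C(1+C\ve)^p$. So for small $\ve$ there is $\mu_1<1$, depending only on $I$, with $|\mu|^p\|\psi_{v,p}\|\le C\mu_1^p$. The trees are disjoint, so the bounds on $\|F_\lambda\varphi\|$ follow. Using $\lambda\mu^p=\mu^{p-1}+\mu^{p+1}$, we also find that $(\lambda-M')F_\lambda e_v-(\lambda-\mu D_v)e_v$ has norm at most $C(\ve+\mu_1^R)+o(1)$. It is supported on the tree of $v$. Summing over $v$ and using $\lambda=\mu\alpha(\lambda)$ proves (1).

(2) Assume $\|g\|=1$. A vector $z$ with $s$ nonzero entries has $\|M^\star z\|\le C\sqrt{ds/n}\,\|z\|$. The trees contain at most $n^{1-c(\ve)}(Cd)^R$ vertices in total, so $\|M^\star F_\lambda g_{\cA}\|=o(1)$. Let $z=g-F_\lambda g_{\cA}$, which vanishes on $\cA$, and let $b=M^\star g$. By (1),
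\begin{equation}\label{eq:resid}
(\lambda-H)z=b-\mu(\alpha(\lambda)-D)g_{\cA}+O(\zeta),
\end{equation}
with the error measured in norm. Since $b=(\lambda-H)g-(\lambda-M)g$, we have $\|b\|\le C$. The nonzero eigenvalues of $M^\star$ have modulus at least $c\sqrt d$, so $|\langle g,M^\star g\rangle|\le C\|b\|^2/\sqrt d$. Therefore
\[
\langle z,b\rangle=\langle g,M^\star g\rangle-\langle M^\star F_\lambda g_{\cA},g\rangle=o(1).
\]
Take the inner product of~\eqref{eq:resid} with $z$. Lemma~\ref{lem:bulknorm} gives $(|\lambda|-2-C\ve)\|z\|^2\le C\zeta\|z\|+o(1)$, so $\|z\|\le C\zeta$.

Restricting~\eqref{eq:resid} to the typical vertices now gives $\|b_{\cA^c}\|\le C\zeta$. The vector $b$ is constant on communities and $|\cA|=o(n)$, so $\|b\|\le C\zeta$. Finally, $|\mu|$ is bounded below on $I$, so~\eqref{eq:resid} yields $\|(\alpha(\lambda)-D)g_{\cA}\|\le C\zeta$.
\end{proof}

\begin{corollary}\label{cor:edge}
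With high probability, each of the $K$ largest and $K$ smallest eigenvalues of $M$ either comes from an outlier of $A$ or equals $\pm\lambda^\star+o(1)$.
\end{corollary}

\begin{proof}
The eigenvalues that do not come from outliers have modulus at most $\|H\|\le C_0$. Use Lemma~\ref{lem:local} with $I=[(2+\lambda^\star)/2,C_0+\lambda^\star]$ and a small $\zeta$. Take $K$ vertices with $D_v=\alpha^\star+o(1)$; they lie in $\cA$ when $\ve$ is small. By (1), $\|(\lambda^\star-M)g\|\le2\zeta\|g\|$ on the span of the corresponding vectors $F_{\lambda^\star}e_v$. So $M$ has at least $K$ eigenvalues within $2\zeta$ of $\lambda^\star$, and likewise of $-\lambda^\star$. Hence the eigenvalues in the statement have $|\lambda|\ge\lambda^\star-2\zeta$.

Let $g$ be a unit eigenvector for one of them with $|\lambda|\le C_0$. By (1) and (2), $\|g_{\cA}\|\ge c$, and then $\alpha(\lambda)\le\max_vD_v+C\zeta\le\alpha^\star+C\zeta+o(1)$. As $\zeta$ is arbitrary, the claim follows.
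\end{proof}

\subsection{Failure of Linear Rounding}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
An index $a$ marks the objects built from $y_a$. Let $\beta$ be given by Lemma~\ref{lem:overlap}, and set $\gamma=\beta/3$.

\smallskip\noindent\textbf{Step 1: The vertices of largest weighted degree.}
Suppose $x\in\DR_r$ and $f_a(x)=\alpha_a^\star$. Then $t\eta_r(x)=1$, since otherwise we could increase $f_a$ within $\DR_r$. Also $x$ has no zero entry, since slightly increasing such an entry would lower $\eta_r$ without lowering $f_a$. By compactness, there are $c_0>0$ and $0<\delta<\min_a\alpha_a^\star-2$ such that
\[
t\eta_r(x)\le1+\delta\ \text{ and }\ f_a(x)\ge\alpha_a^\star-\delta
\quad\Longrightarrow\quad
t\eta_r(x)\ge1-\gamma/2\ \text{ and all entries of $x$ exceed }c_0.
\]
Let $T$ be the set of $v$ with $f_a(x(v))\ge\alpha_a^\star-\delta$ for some $a$. By Lemma~\ref{lem:count}(1), with high probability $|T|\le n^\gamma$, and all entries of $x(v)$ exceed $c_0$ for $v\in T$.

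We apply Lemma~\ref{lem:local} to all the encodings, with a small $\zeta$ to be chosen and with common $\ve$ and $R$. We take $\ve$ so small that $T\subset\cA$ and that all entries of all $\theta_r$ exceed $2\ve$. The constants below may depend on $\delta$, but not on $\zeta$, $\ve$ or $R$.

\smallskip\noindent\textbf{Step 2: Decomposing a separating vector.}
Suppose that a nontrivial combination $h$ is nonnegative on $V_i$ and nonpositive on $V_j$. By Corollary~\ref{cor:edge} we can write
\[
h=h_0+\sum_a(g^{a,+}+g^{a,-}).
\]
Here $h_0$ collects $\one/\sqrt n$ and the outlier eigenvectors, and $g^{a,\pm}$ collects the eigenvectors of $M_a$ with eigenvalue $\pm\lambda_a^\star+o(1)$. Let $S$ be the norm of the coefficient vector of $h_0$. Let $B$ be the norm of the vector of remaining coefficients, so that $B^2=\sum_{a,\pm}\|g^{a,\pm}\|^2$.

Lemma~\ref{lem:local}(2) applies to $g=g^{a,\pm}$ with $\lambda=\pm\lambda_a^\star$. Outside $T$ we have $\alpha_a^\star-f_a(x(v))>\delta$, so $\|g_{\cA\setminus T}\|\le C\zeta\|g\|$. Hence $\|g-F^a_\lambda g_T\|\le C\zeta\|g\|$, and for small $\zeta$ this implies $\|g_T\|\ge c\|g\|$. Setting $h_1=\sum_{a,\pm}F^a_{\pm\lambda_a^\star}g_T^{a,\pm}$, we obtain
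\begin{equation}\label{eq:h1}
\|h-h_0-h_1\|\le C\zeta B,\qquad\sum_{a,\pm}\|g_T^{a,\pm}\|^2\ge cB^2.
\end{equation}

\smallskip\noindent\textbf{Step 3: The extra eigenvectors have small weight.}
Let $v\in T$ and $p\in\{1,2\}$. Suppose $w$ is at depth $p$ in the tree of $v$, and the path to it has labels $\ell_1,\dots,\ell_p$. Then
\[
h_1(w)=d^{-p/2}\,b_{v,p}(\ell_1,\dots,\ell_p),\qquad
b_{v,p}=\sum_a\mu(\lambda_a^\star)^p\big(g_v^{a,+}+(-1)^pg_v^{a,-}\big)\,y_a^{\otimes p}.
\]
This value does not depend on the community of $w$. The vectors $y_a$ are linearly independent, and so are the tensors $y_a^{\otimes2}$. Thus $b_{v,1}$ controls all the differences $g_v^{a,+}-g_v^{a,-}$, and $b_{v,2}$ controls all the sums. By~\eqref{eq:h1},
\begin{equation}\label{eq:b}
\sum_{v\in T}\big(\|b_{v,1}\|^2+\|b_{v,2}\|^2\big)\ge cB^2.
\end{equation}

The entries of $x(v)$ exceed $c_0$, and the children of $v$ are typical. So for each label sequence there are at least $cd^p$ such vertices $w$ in $V_i$, and at least $cd^p$ in $V_j$. If their common value $h_1(w)$ is positive, then $|h(w)-h_1(w)|\ge|h_1(w)|$ at those in $V_j$. Otherwise the same holds at those in $V_i$. Let $X$ be the set of vertices at depth $1$ or $2$ in the trees rooted in $T$. Summing over $v$, $p$ and the label sequences, and using~\eqref{eq:b}, we get $\|(h-h_1)_X\|\ge cB$.

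Now fix $\zeta$ so small that~\eqref{eq:h1} gives $\|(h_0)_X\|\ge cB/2$. By Proposition~\ref{prop:entry}, every entry of $h_0$ has modulus at most $CS/\sqrt n$. Also $|X|\le Cd^2n^\gamma$. For large $n$ it follows that
\begin{equation}\label{eq:small}
B\le Sn^{\gamma-1/2}.
\end{equation}
In particular $S>0$, since the combination is nontrivial.

\smallskip\noindent\textbf{Step 4: Too many errors to repair.}
The number $\sqrt n\,h_0(v)$ is an affine function of $\Phi(v)$ whose coefficient vector has norm $S$. The ball $\cB\subset\R^N$ of Lemma~\ref{lem:overlap} has radius $c$ and a bounded center. So this affine function has modulus at least $cS$ at some point of $\cB$. If it is positive there, consider the $n^\beta$ vertices of $V_j$ embedded near that point; otherwise consider those of $V_i$. At each of them $|h(v)-h_0(v)|\ge|h_0(v)|\ge cS/\sqrt n$. Therefore
\[
cSn^{\beta/2-1/2}\le\|h-h_0\|\le CB.
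\]
This contradicts~\eqref{eq:small} for large $n$, because $\gamma<\beta/2$. None of the events used depends on the coefficients of $h$, so the proof is complete.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}
The degree bound follows from the Chernoff bound and a union bound. For $C$ large, it therefore suffices to consider arrays $z$ whose entries sum to at most $Cd$. There are $d^{O(1)}$ of them.

Let $v\in V_i$, and let $S\ni v$ be a fixed set of $O(n/\log^2n)$ vertices. Put $n_r=|V_r\setminus S|=\rho_rn(1+O(\log^{-2}n))$ and $z_r=\sum_\ell z_{r\ell}$. The probability that the edges from $v$ to $S^c$ have profile $z$ is
\begin{align}
\prod_r\frac{n_r!}{(n_r-z_r)!}\Big(1-\frac dn\Big)^{n_r-z_r}\prod_\ell\frac{(d\,q_{ri}(\ell)/n)^{z_{r\ell}}}{z_{r\ell}!}
&=(1+o(1))\prod_{r,\ell}e^{-d(\theta_i)_{r\ell}}\frac{(d(\theta_i)_{r\ell})^{z_{r\ell}}}{z_{r\ell}!}\notag\\
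&=\exp\big(-d\eta_i(z/d)+O(\log d)\big),\label{eq:poisson}
\end{align}
by Stirling's formula. Taking $S=\{v\}$ gives $\E N_i(z)\le d^{O(1)}E_i(z)$. Part (1) follows from Markov's inequality and a union bound, since $\omega$ grows faster than any power of $d$.

For (2), let $S$ contain $\lfloor n/\log^2n\rfloor$ vertices of each community. A vertex of $S$ has a neighbor in $S$ with probability $O(1/\log n)$. So with high probability, at least half of each set $S\cap V_i$ has no neighbor in $S$. Condition on the edges inside $S$. The profiles of these vertices are then independent, with law~\eqref{eq:poisson}. Hence $N_i(z)$ dominates a binomial variable with mean at least $d^{-O(1)}E_i(z)$. If $E_i(z)\ge\omega$, this variable falls below half its mean with probability at most $\exp(-\omega d^{-O(1)})$. A union bound finishes the proof.\qed

\section{Proofs of Lemmas~\ref{lem:prune} and~\ref{lem:bulknorm}}\label{app:local}

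\begin{proof}[Proof of Lemma~\ref{lem:prune}]
By the Chernoff bound, there is $c_1=c_1(\ve)>0$ such that the rescaled profile of $v$ is farther than $\ve/2$ from $\theta_{\sigma_0(v)}$ with probability at most $n^{-c_1}$. This remains true if edges to a fixed set of bounded size are ignored. Markov's inequality gives $|\cA|\le n^{1-c_1/2}$ with high probability.

Fix an integer $J>2/c_1$. If a ball of radius $2R+1$ contains $J$ atypical vertices, then $G$ contains a tree on $s\le(2R+1)J+1$ vertices that includes them. Each of these $J$ vertices still deviates by $\ve/2$ when only edges leaving the vertex set of the tree are counted. These $J$ events are independent of each other and of the edges of the tree. The expected number of such configurations is therefore $O(\sum_sn^s(d/n)^{s-1}n^{-c_1J})=o(1)$.

Similarly, a ball of radius $2R+1$ with two cycles contains a connected subgraph with $O(R)$ vertices and more edges than vertices. The expected number of these is at most $d^{O(R)}/n$. So with high probability, each ball of radius $2R+1$ has at most one cycle and fewer than $J$ atypical vertices.

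It follows that each $v\in\cA$ starts only boundedly many nonbacktracking walks of length between $1$ and $2R+1$ that end in $\cA$. Delete the first edge of every such walk. Every vertex has fewer than $J$ atypical neighbors, so every vertex loses boundedly many edges. No such walk remains in $G'$. Two intersecting balls of radius $R$ around atypical vertices would produce one, and so would a cycle inside one of these balls.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bulknorm}]
The nonbacktracking matrix of a real symmetric matrix $X$ is indexed by ordered pairs, with entries $B_{(u,v),(v',w)}=X_{v'w}\one\{v=v',\,u\ne w\}$. We use two results of~\cite{BBK}.

The first is~\cite[Theorem~2.5]{BBK}. Suppose that the upper triangular entries of $X$ are independent and centered. Suppose also that $\sum_w\E X_{vw}^2\le1$, $\E X_{vw}^2\le\nu/n$ and $|X_{vw}|\le1/q$, where $\nu\ge1$ and $1\le q\le n^{1/10}\nu^{-1/9}$. Then the spectral radius of $B$ is at least $1+\ve$ with probability at most $Cn^{3-cq\log(1+\ve)}$.

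The second is the Ihara--Bass formula~\cite[Lemma~4.1]{BBK}. Let $X$ have zero diagonal, and let $s^2\ne X_{vw}^2$ for all $v,w$. Then $s$ is an eigenvalue of $B$ if and only if the matrix $\Xi(s)$ is singular, where
\[
\Xi(s)_{vv}=1+\sum_w\frac{X_{vw}^2}{s^2-X_{vw}^2},\qquad\Xi(s)_{vw}=-\frac{sX_{vw}}{s^2-X_{vw}^2}\quad(v\ne w).
\]

Take $X=M-\E M$. It differs from $H$ by a diagonal matrix of norm $o(1)$. Since $f(\theta_r)=1$ for all $r$, we have $\sum_w\E X_{vw}^2\le1+o(1)$. The first result applies to $X/(1+\ve)$, with $\nu=O(1)$ and $q=c\sqrt d$. So with high probability the nonbacktracking matrix of $X$ has spectral radius less than $s_0=1+3\ve$. The symmetric matrix $\Xi(s)$ is then nonsingular for real $|s|\ge s_0$. It tends to the identity as $s\to\pm\infty$, so $\Xi(\pm s_0)$ is positive definite.

Uniformly in $v$, we have $\sum_wX_{vw}^2=D_v+o(1)\le C$ and $\max_w|X_{vw}|=o(1)$. Bounding the norm of the error by its absolute row sums gives
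\[
\Xi(\pm s_0)=I+D/s_0^2\mp H/s_0+o(1).
\]
Hence $|\langle z,Hz\rangle|\le(s_0+o(1))\|z\|^2+\langle z,Dz\rangle/s_0$ for all $z$. If $z$ vanishes on $\cA$, then $\langle z,Dz\rangle\le(1+C\ve)\|z\|^2$, and the lemma follows.
\end{proof}

\end{document}
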